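\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zp}{\mathbb{Z}_{p}}
\newcommand{\fp}{\mathbb{F}_{p}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dh}{\widehat{\mathcal{D}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ltop}{\Lambda^{\mathrm{top}}}
\newcommand{\Ldis}{\Lambda^{\mathrm{disc}}}
\newcommand{\wt}{\widetilde}
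\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rlim}{\operatorname*{Rlim}}

\begin{document}
\title{Grassmann neighborhoods of singular schemes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For odd $p$, Schwarz and Shapiro identified the crystalline cohomology of a
smooth projective variety over $\fp$ with the de Rham cohomology of its
infinitesimal neighborhood, viewed as a functor on Grassmann rings. We show
that on a larger category of supercommutative rings the identification holds
for every prime and for arbitrarily singular schemes. For the original
Grassmann rings, odd $p$ and varieties of pure dimension we find the exact
range of the local comparison: it gives crystalline cohomology only for smooth
varieties, and completed crystalline cohomology exactly for local complete
intersections. We also recover the rigid cohomology of every projective variety
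from the original construction.
\end{abstract}

\section{Introduction.}

The crystalline cohomology of a scheme $W$ over $\fp$ can be computed by
embedding $W$ in a smooth scheme $Y$ over $\zp$ and forming the de Rham complex
of the divided power (DP) envelope \cite{BO}. Schwarz and Shapiro
\cite{SS,SS2} found a construction in which divided powers do not have to be
imposed. They regard the ordinary infinitesimal neighborhood $\wt W$ of $W$ in
$Y$ as a functor on a category $\Lambda$ of Grassmann rings, where divided
powers exist automatically, and they define differential forms as functions on
its odd tangent space. Their main theorem says that the resulting cohomology is
$H_{crys}(W)$, and hence the de Rham cohomology of any smooth projective
lifting, \emph{if $p$ is odd and $W$ is smooth and projective}.

For singular $W$ they expect their cohomology to differ from the crystalline
one, and they suggest that some variant of it might give a good theory. For
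$p=2$ they outline a modification that uses infinitely many odd variables
\cite[Sec.~4.2]{SS}. They also raise the possibility of enlarging $\Lambda$.

This paper has two goals. The first is to remove all three hypotheses of their
theorem. We keep their definition of the cohomology and enlarge only the
category of test rings. The second is to find out what the theory computes for
singular varieties if the category is \emph{not} enlarged. The answer shows
that a change of category is unavoidable.

Divided powers on exterior algebras are classical, see \cite{Re}. Their use for
crystalline cohomology, and the method of determining a function from its
values on generic sums $\xi_1\eta_1+\dots+\xi_k\eta_k$, are due to \cite{SS}.
The multiplication by divided powers of such a sum has been studied over $\Z$
in \cite{Wi,FM}; we need only one elementary congruence, Lemma~\ref{key}. Luu
\cite{Lu} treats the different problem of the crystalline cohomology of
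superschemes. Bhatt \cite{Bh} showed that many singular points contribute
infinitely generated crystalline cohomology in the degree equal to their
embedding dimension, and the obstructions in Sec.~\ref{converse} lie in that
same degree. Sec.~\ref{frob} uses Dwork's idea that Frobenius enlarges the
radius of a tube, as developed in \cite{Og,Be}, and the finiteness theorem of
Grosse-Kl\"onne \cite{GK}.

\subsection{Summary of main definitions and results.}

Definition~\ref{admissible} introduces full subcategories
$$\Lambda\subset\Ldis\subset\Ltop$$
of the category of topological supercommutative rings. The objects of $\Ldis$
are discrete. A DP structure is not part of the data of an object, and no
compatibility with one is required of a morphism. The three categories give
three cohomologies $DR_\Lambda$, $DR_{disc}$, $DR_{top}$ of $\wt W$, of which
the first is that of \cite{SS}.

The main result is Theorem~\ref{main}. For every prime $p$ and every closed
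subscheme $W$ of the special fiber of a smooth $\zp$-scheme,
$$DR_{top}(\wt W)\simeq H_{crys}(W).$$
The scheme $W$ may be singular, non-reduced and non-proper. For odd $p$ the
discrete rings alone give
$$DR_{disc}(\wt W)\simeq \widehat H_{crys}(W),$$
the crystalline cohomology completed along its DP (Hodge) filtration. Both
isomorphisms come from isomorphisms of complexes of sheaves. The Appendix gives
a version of the first one with coefficients in any crystal, with no embedding
and no finiteness hypothesis.

Theorem~\ref{lcithm} concerns the original category, for odd $p$ and reduced
$W$. It states that
$$DR_\Lambda(\wt W)\simeq\widehat H_{crys}(W)
\qquad\text{if $W$ is a local complete intersection.}$$
For $W$ of pure dimension this is sharp: the comparison map of complexes of
sheaves is a quasi-isomorphism only for local complete intersections, and the
map from the uncompleted crystalline complex is a quasi-isomorphism only for
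smooth $W$. We do not prove these two converses for varieties of mixed
dimension. Sec.~\ref{examples} shows that $DR_\Lambda$ can depend on the
embedding, and that for $p=2$ the theorem of \cite{SS} fails for a point.

Nevertheless the original theory always contains a good one. By
Theorem~\ref{rigid}, for every $p$ and every reduced projective $W$,
$$DR^i_\Lambda(\wt W)\otimes\Q\simeq H^i_{rig}(W)\oplus N^i,$$
where Frobenius is nilpotent on $N^i$.

\subsection{Conventions.}

A \emph{superring} is a supercommutative ring $R=R^0\oplus R^1$ in which $p$ is
nilpotent and odd elements have square zero. Homomorphisms preserve parity. For
a set $\Xi$ of odd variables, $R[\Xi]$ is the Grassmann algebra over $R$; its
elements are finite sums. The category $\Lambda$ of \cite{SS} consists of the
rings $\Lambda_B=B[\xi_1,\dots,\xi_k]$, where $B$ is a finitely generated
commutative ring with $p$ nilpotent and $B/pB$ reduced.

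All DP structures are compatible with the standard one on $p\zp$, and we write
$x^{[n]}$ for $\gamma_n(x)$. Throughout, $Y$ is a smooth separated scheme of
finite type over $\zp$ and $W$ is a closed subscheme of
$Y_{\fp}$.\footnote{To make our categories small, bound the size of all test
rings by a fixed infinite cardinal. The constructions below respect the bound
and the results do not depend on it.}

\subsection{Main constructions.}

In \cite{SS} the DP envelope of a smooth variety is computed in coordinates.
The envelope of a singular scheme has no such description and may have
$p$-torsion. So we prove a statement about an arbitrary DP ring $D$.

Given an element $f$ of its DP ideal, we adjoin odd variables and try to set
$f$ equal to $\omega=\xi_1\eta_1+\dots+\xi_k\eta_k$, together with its divided
powers. The difficulty is that this might kill elements of $D$. We show that it
does not, as long as we identify only boundedly many divided powers and $k$ is
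$p$-adically close to $-1$. In that case there is an explicit $D$-linear
retraction onto $D$.

If $f$ has only finitely many nonzero divided powers, one such identification
suffices and gives a discrete test ring. In general we use a sequence of sums
$\omega$ that converges to $f$, and this is the only reason for allowing a
topology. In both cases we get a split extension of $D$ in which the given
divided powers come from odd elements. Descent along this extension computes
the functions on $\wt W$.

\section{Categories $\Ldis$ and $\Ltop$.}

By a \emph{topological superring} we mean a superring with a Hausdorff topology
in which zero has a basis of neighborhoods consisting of graded ideals.
Completeness is not required. Morphisms are continuous homomorphisms.

\begin{definition}\label{admissible}
For a topological superring $R$, let $R^+$ be the closure in $R^0$ of the ideal
of all elements
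\begin{equation}\label{expr}
x=pc+a_1b_1+\dots+a_kb_k,\qquad c\in R^0,\quad a_i,b_i\in R^1.
\end{equation}
We call $R$ \emph{admissible} if there are continuous maps
$\gamma_n:R^+\to R^0$ such that, for every expression (\ref{expr}),
\begin{equation}\label{gen}
\sum_{n\ge0}\gamma_n(x)t^n=
\Big(\sum_{n\ge0}\frac{p^n}{n!}c^nt^n\Big)\prod_{i=1}^k(1+a_ib_it).
\end{equation}
The admissible rings form a full subcategory $\Ltop$, and the discrete
admissible rings form $\Ldis$.
\end{definition}

The maps $\gamma_n$ are unique if they exist, so admissibility is a property of
$R$. For discrete $R$ it says just that the right side of (\ref{gen}) depends
only on $x$.

\begin{lemma}
If $R$ is admissible, the $\gamma_n$ form a DP structure on $R^+$, and $R^+$ is
a nil ideal. Every morphism in $\Ltop$ preserves this structure.
\end{lemma}

\begin{proof}
Any finite set of expressions (\ref{expr}) lifts to a free supercommutative
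$\Z_{(p)}$-algebra. That algebra is torsion free, and in it the right side of
(\ref{gen}) is $\exp(xt)$. For $n\geq1$ the coefficient $x^n/n!$ is again of
the form (\ref{expr}), because $p$ divides $p^n/n!$. Hence the DP axioms hold
for elements of the form (\ref{expr}), and by continuity they hold on $R^+$.
The ideal is nil because $x^n=n!\,x^{[n]}$. Morphisms preserve (\ref{gen}) and
are continuous, which gives the last claim.
\end{proof}

To construct admissible rings we use an auxiliary notion. A \emph{DP superring}
is a topological superring $R$ with a closed ideal $J\subset R^0$ containing
$p$ and $R^1R^1$, and a DP structure on $J$ such that each $\gamma_n$ is
continuous and $(ab)^{[n]}=0$ for odd $a,b$ and $n\ge2$. Then $R^+\subset J$
and (\ref{gen}) holds, so $R$ is admissible. Conversely an admissible ring is a
DP superring with $J=R^+$. By the addition formula, continuity of the
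$\gamma_n$ has to be checked only at zero.

\begin{lemma}\label{adjoin}
Let $(R,J)$ be a DP superring. Give $R[\Xi]$ the topology defined by the ideals
$\fb R[\Xi]$, with $\fb\subset R$ an open graded ideal. Let $J_\Xi$ be the set
of even elements with constant term in $J$. Then the DP structure of $J$
extends uniquely to make $(R[\Xi],J_\Xi)$ a DP superring.
\end{lemma}

\begin{proof}
An element $u\in J_\Xi$ is the sum of its constant term $u_0\in J$ and of
nonconstant terms, each of which is a product of two odd elements. This proves
uniqueness. For existence we may adjoin one variable $\xi$ at a time. The ring
$R[\xi]^0=R^0\oplus R^1\xi$ is a trivial square-zero extension, and it has the
standard DP structure
\begin{equation}\label{first}
(x+a\xi)^{[n]}=x^{[n]}+x^{[n-1]}a\xi .
\end{equation}
For $a,b$ odd and $c,c'$ even, $(a+c\xi)(b+c'\xi)=ab+(ac'-cb)\xi$. Its higher
divided powers vanish by (\ref{first}), since $ab(ac'-cb)=0$.

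Finally, $u^{[n]}$ lies in the ideal generated by $u_0^{[1]},\dots,u_0^{[n]}$
and the coefficients of $u-u_0$. This gives continuity. Clearly $R[\Xi]$ is
Hausdorff and $J_\Xi$ is closed.
\end{proof}

Applying the lemma to $(B,pB)$ we get $\Lambda\subset\Ldis$. It also shows that
all three categories are stable under $R\mapsto R[\xi]$, with
$R[\xi]^+=R^+\oplus R^1\xi$.

\begin{remark}
Every expression (\ref{expr}) is the image of one in an object of $\Lambda$. So
any natural extension of the divided powers of Grassmann rings must be given by
(\ref{gen}). Thus $\Ldis$ is the largest full subcategory of superrings to
which they extend.
\end{remark}

\section{Superspaces and neighborhoods.}

Let $\C$ be one of $\Lambda$, $\Ldis$, $\Ltop$. For $\C=\Lambda$ the following
definitions are those of \cite{SS}.

\begin{definition}
For an open subscheme $U\subset W$, the \emph{Grassmann neighborhood} of $U$ is
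the functor on $\C$
$$\wt U(R)=\{y\in Y(R^0)\mid y \bmod R^+\ \text{lies in}\ U(R^0/R^+)\}.$$
A \emph{function} on a functor $X$ is a natural transformation $X(R)\to R$, and
$\OO(X)$ is the ring of functions. The \emph{odd tangent space} is
$\Pi TX(R)=X(R[\xi])$. The rings $\OO(\Pi T\wt U)$ are graded by the rescalings
of $\xi$, and the translations of $\xi$ give an odd derivation $d$ of degree
one. We write $\Omega_\Lambda$, $\Omega_{disc}$ or $\Omega_{top}$ for the
associated complex of sheaves on $W$, and $DR_\Lambda(\wt W)$,
$DR_{disc}(\wt W)$ or $DR_{top}(\wt W)$ for its hypercohomology.
\end{definition}

These objects are functorial in the pair $(W,Y)$. In particular, if $Y=\PP^s$,
the map $\phi$ that raises the coordinates to the $p$th power induces the
Frobenius map $Fr$ on cohomology.

We will work in \emph{charts}. A chart is an open set $\Spec A\subset Y$ with
\'etale coordinates $x_1,\dots,x_s$. We write
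$$I=(p,f_1,\dots,f_r),\qquad C=A/I,\qquad U=\Spec C$$
for the ideal of $W$ and the corresponding open part of $W$. Let $(D,J)$ be the
DP envelope of $(A,I)$. Since $R^+$ is a nil ideal with divided powers,
\begin{equation}\label{points}
\wt U(R)=\{y:A\to R^0\mid y(I)\subset R^+\}=\Hom_{DP}\big((D,J),(R^0,R^+)\big).
\end{equation}
The rings
$$\D(U)=\varprojlim_N D/p^ND,\qquad
\Dh(U)=\varprojlim_{N,n} D/(p^ND+J^{[n]})$$
define sheaves on $W$. The crystalline Poincar\'e lemma and its filtered form
\cite[Theorems 7.1 and 7.2]{BO} give, after passing to the limit,
\begin{equation}\label{BOthm}
H_{crys}(W)=\mathbb H(W,\D\otimes\Omega_Y^\bullet),\qquad
\widehat H_{crys}(W)=\mathbb H(W,\Dh\otimes\Omega_Y^\bullet).
\end{equation}
Here $\widehat H_{crys}(W)$ is by definition the cohomology of
$$\Rlim_{N,n}R\Gamma\big((W/(\Z/p^N))_{crys},\OO/\mathcal J^{[n]}\big),$$
where $\mathcal J$ is the canonical DP ideal of the structure sheaf. Both
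theories depend only on $W$.

\begin{lemma}\label{forms}
In a chart, $\OO(\Pi T\wt U)=\OO(\wt U)\otimes_A\Omega_A^\bullet$. Evaluation
at points defines a map from $\D\otimes\Omega_Y^\bullet$ to the de Rham complex
of $\wt W$. If $p$ is odd and $\C\subset\Ldis$, it factors through
$\Dh\otimes\Omega_Y^\bullet$.
\end{lemma}

\begin{proof}
By \'etaleness, a point of $\wt U(R[\xi])$ is a pair $(y,\theta)$ with
$y\in\wt U(R)$ and $\theta\in(R^1)^s$; its coordinates are
$y(x_l)+\theta_l\xi$. It is the image of the point $(y,\vartheta)$ defined over
$R[\vartheta_1,\dots,\vartheta_s]$. So a function of $(y,\theta)$ is uniquely a
polynomial in the $\theta_l=dx_l$ with coefficients in $\OO(\wt U)$.

For $F\in\OO(\wt U)$ the differential $dF=\sum\partial_lF\,dx_l$ is determined
by
\begin{equation}\label{taylor}
F(y,\theta)=F(y)+\sum_l(\partial_lF)(y)\,\theta_l\xi .
\end{equation}
By (\ref{points}), elements of $\D(U)$ are functions on $\wt U$. By
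(\ref{first}), $\partial_lf^{[n]}=f^{[n-1]}\partial_lf$ for $f\in I$. So
evaluation commutes with $d$.

If $p$ is odd and $R$ is discrete, then by (\ref{gen}) every element of $R^+$
has only finitely many nonzero divided powers. Since $I$ is finitely generated,
each point of $\wt U(R)$ kills some $J^{[n]}$.
\end{proof}

\section{De Rham cohomology of Grassmann neighborhoods.}

\subsection{All divided powers come from odd elements.}

A \emph{block of length $k$} is a set of odd variables
$\xi_1,\eta_1,\dots,\xi_k,\eta_k$. For a block we put
$$\omega=\sum_{i=1}^k\xi_i\eta_i,\qquad \epsilon_S=\prod_{i\in S}\xi_i\eta_i,
\qquad\text{so that}\qquad\omega^{[n]}=\sum_{|S|=n}\epsilon_S .$$

\begin{lemma}\label{key}
Let $(R,J)$ be a DP superring with $p^NR=0$, let $f\in J$ and let $d\ge1$. Take
a block of length $k\equiv-1\pmod{p^Nd!}$. Define an $R$-linear map
$\rho:R[\xi_i,\eta_i]\to R$ by
$$\rho(\epsilon_S)=(-1)^{|S|}f^{[|S|]},$$
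and by $\rho=0$ on all monomials containing an unpaired variable. Then
$\rho(1)=1$, and $\rho$ vanishes on the ideal generated by the
$(f-\omega)^{[n]}$ with $1\le n\le d$. If $f^{[n]}=0$ for all $n>d$, it
vanishes on the ideal generated by all the $(f-\omega)^{[n]}$, $n\ge1$.
\end{lemma}

\begin{proof}
We have
$$\sum_{n\ge1}(f-\omega)^{[n]}t^n=
\Big(\sum_{n\ge0}(-\omega)^{[n]}t^n\Big)
\Big(\sum_{n\ge1}(f^{[n]}-\omega^{[n]})t^n\Big).$$
So it is enough to prove that $\rho(\omega^{[n]}u)=f^{[n]}\rho(u)$ for every
monomial $u$ and every $n$ in question. If $u$ has an unpaired variable, both
sides vanish. If $u=\epsilon_S$ with $|S|=m$, then
$$\rho(\omega^{[n]}u)=(-1)^{m+n}\binom{k-m}{n}f^{[m+n]},\qquad
f^{[n]}\rho(u)=(-1)^m\binom{m+n}{n}f^{[m+n]}.$$
The polynomial $n!\binom Xn$ has integer coefficients. Hence for $n\le d$
$$\binom{k-m}{n}\equiv\binom{-1-m}{n}=(-1)^n\binom{m+n}{n}\pmod{p^N},$$
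and the two sides agree. If $n>d$, then under the additional hypothesis both
are zero.
\end{proof}

Now let $(R,J)$ be a DP superring and $\mathbf f=(f_\lambda)$ any family of
elements of $J$. For each $\lambda$ and each $d\ge1$ take a block of length
$p^dd!-1$, and call its sum $\omega_{\lambda,d}$. Let $\Xi$ be the disjoint
union of these blocks. In $R[\Xi]$ put
$z_{\lambda,d}=f_\lambda-\omega_{\lambda,d}$, and for $j\geq 1$ define the ideal
$$\fa_j=\big(z_{\lambda,d}^{[n]}\ :\ n\ge1,\ nj\le d,\ \text{all }\lambda\big).$$
These ideals decrease with $j$. We denote by $R_{\mathbf f}$ the ring $R[\Xi]$
with the topology defined by the ideals $\fb R[\Xi]+\fa_j$, where
$\fb\subset R$ is an open graded ideal.

\begin{lemma}\label{limit}
The pair $(R_{\mathbf f},J_\Xi)$ is a DP superring, and every $f_\lambda$ lies
in $R_{\mathbf f}^+$.
\end{lemma}

\begin{proof}
\emph{The topology is Hausdorff.} Let $u\neq0$, and choose $\fb$ with
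$u\notin\fb R[\Xi]$. Choose $j$ such that $p^jR=0$ and $u$ lies in the
subalgebra $R'$ generated over $R$ by the blocks with $d<j$. Lemma~\ref{key}
applies to each block with $d\ge j$. The tensor product of the resulting maps
$\rho$ is an $R'$-linear retraction $R[\Xi]\to R'$. It kills $\fa_j$ and sends
$\fb R[\Xi]$ to $\fb R'$. Therefore $u\notin\fb R[\Xi]+\fa_j$.

\emph{The ideal $J_\Xi$ is closed.} The even part of $\fa_j$ lies in $J_\Xi$.
So the quotient $R_{\mathbf f}^0/J_\Xi$ is $R^0/J$ with its own quotient
topology, which is Hausdorff.

\emph{The divided powers are continuous.} The element $(z^{[n]})^{[i]}$ is an
integer multiple of $z^{[in]}$. An even element of $\fa_{mj}$ is a combination
of the generators with even coefficients. So its $i$th divided power lies in
$\fa_j$ for $1\le i\le m$. Now let $u\in J_\Xi$ belong to
$\fb R[\Xi]+\fa_{mj}$. Write $u=u_1+u_2$ with even $u_1\in\fb R[\Xi]$ and
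$u_2\in\fa_{mj}$. Both summands lie in $J_\Xi$. The divided powers of $u_1$ are
controlled by Lemma~\ref{adjoin}, so the addition formula shows that $\gamma_m$
is continuous at zero.

Finally $z_{\lambda,d}\in\fa_j$ for $d\ge j$. Thus
$f_\lambda=\lim_d\omega_{\lambda,d}$ belongs to $R_{\mathbf f}^+$.
\end{proof}

For a commutative DP ring $(D,J)$, let $\C_D$ be the category of rings $R\in\C$
equipped with a DP morphism $(D,J)\to(R^0,R^+)$.

\begin{prop}\label{descent}
Let $(D,J)$ be any commutative DP ring with $p\in J$ and $p^ND=0$. Assume one
of the following:
\begin{enumerate}
\item[(a)] $\C=\Ltop$;
\item[(b)] $\C=\Ldis$, and $J$ is generated as a DP ideal by $p$ and finitely
many elements, each with only finitely many nonzero divided powers.
\end{enumerate}
Then for every $D$-module $M$
$$M\xrightarrow{\ \sim\ }\Rlim_{R\in\C_D}M\otimes_DR .$$
In particular the ring of functions on $R\mapsto\Hom_{DP}(D,R^0)$ is $D$.
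\end{prop}

\begin{proof}
We first construct an object $E\in\C_D$ with two properties:
\begin{enumerate}
\item[(i)] the map $D\to E$ has a $D$-linear retraction;
\item[(ii)] every $R\in\C_D$ has a coproduct with $E$ in $\C_D$, and its
underlying ring is $R\otimes_DE$.
\end{enumerate}

In case (a), let $\mathbf f$ be a family of generators of $J$. Give $D$ the
discrete topology and put $E=D_{\mathbf f}$. By Lemma~\ref{limit}, $E$ is
admissible and $J\subset E^+$, so $E\in\C_D$. The constant term gives (i). For
$R\in\C_D$, apply Lemma~\ref{limit} to $(R,R^+)$ and the image of $\mathbf f$.
We get an admissible ring $R_{\mathbf f}=R\otimes_DE$. Its topology is defined
by the ideals generated by an open ideal of $R$ and an open ideal of $E$. So a
homomorphism out of it is continuous exactly when its restrictions to $R$ and
$E$ are. This proves (ii).

In case (b), call the given generators $f_i$, and choose $d\ge1$ with
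$f_i^{[n]}=0$ for $n>d$. Take one block of length $p^Nd!-1$ for each $f_i$, and
put
$$E=D[\Xi]\big/\big((f_i-\omega_i)^{[n]}:n\ge1,\ \text{all }i\big).$$
The even part of the ideal is a sub-DP ideal of $J_\Xi$, so $E$ is a discrete
DP superring. In it $f_i=\omega_i\in E^+$, whence $E\in\C_D$. The tensor
product of the maps of Lemma~\ref{key} gives (i). For $R\in\C_D$ the ring
$R\otimes_DE$ is the analogous quotient of $R[\Xi]$. It is admissible for the
same reason, and (ii) follows.

Let $E_m$ be the coproduct of $m+1$ copies of $E$. These objects form a
cosimplicial ring, with $E_m=E\otimes_D\dots\otimes_DE$. By (i), the augmented
complex
$$0\to M'\to M'\otimes_DE_0\to M'\otimes_DE_1\to\cdots$$
is exact for every $D$-module $M'$. Taking $M'=M\otimes_DR$ we get a resolution
of the functor $R\mapsto M\otimes_DR$ by the functors
$R\mapsto M\otimes_D(R\otimes_DE_m)$.

By (ii), the functor $R\mapsto R\otimes_DE_m$ from $\C_D$ to the category of
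objects under $E_m$ is left adjoint to the forgetful functor. A left adjoint is
an initial functor, so composing with it does not change derived limits. The
category under $E_m$ has the initial object $E_m$. Hence the derived limit of
the $m$th term of the resolution is $M\otimes_DE_m$, in degree zero. The
derived limit we want is therefore the complex $M\otimes_DE_\bullet$, which is
a resolution of $M$.
\end{proof}

\subsection{The comparison theorem.}

\begin{theorem}\label{main}
Let $Y$ be smooth over $\zp$ and let $W$ be any closed subscheme of $Y_{\fp}$.
\begin{enumerate}
\item[(a)] For every prime $p$, the map
$\D\otimes\Omega_Y^\bullet\to\Omega_{top}$ is an isomorphism. Hence
$$H_{crys}(W)\simeq DR_{top}(\wt W).$$
\item[(b)] For odd $p$, the map $\Dh\otimes\Omega_Y^\bullet\to\Omega_{disc}$ is
an isomorphism. Hence
$$\widehat H_{crys}(W)\simeq DR_{disc}(\wt W).$$
\end{enumerate}
These isomorphisms are multiplicative and functorial in $(W,Y)$. In particular
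they commute with any lifting of Frobenius to $Y$.
\end{theorem}

\begin{proof}
By Lemma~\ref{forms} and (\ref{BOthm}), it suffices to compute $\OO(\wt U)$ in
a chart. On $\Ltop$, by (\ref{points}), $\wt U$ is the increasing union of the
functors $\Hom_{DP}(D/p^ND,-)$. Proposition~\ref{descent}(a) gives
$\OO(\wt U)=\D(U)$.

On $\Ldis$ with $p$ odd, the proof of Lemma~\ref{forms} shows that $\wt U$ is
the filtered union of the functors $\Hom_{DP}(D/(p^ND+J^{[n]}),-)$.
Proposition~\ref{descent}(b) gives $\OO(\wt U)=\Dh(U)$.
\end{proof}

If $V$ is smooth and proper over $\zp$, then $H_{dR}(V)=H_{crys}(V_{\fp})$ by
Berthelot's comparison theorem \cite[\S7]{BO}. So the theorem of \cite{SS} on
liftable varieties now extends to all primes.

\begin{cor}
Let $p$ be any prime and $V\subset\PP^s$ a smooth projective scheme over $\zp$
with special fiber $W$. Then $H_{dR}(V)\simeq DR_{top}(\wt W)$, and the
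crystalline Frobenius on $H_{dR}(V)$ is induced by $\phi$.
\end{cor}

\section{Singular varieties and the category $\Lambda$.}\label{orig}

In this section and the next, $\C=\Lambda$ and $W$ is reduced. In a chart put
$$\B=A[t_1,\dots,t_r]/(f_i-pt_i),$$
and let $\widehat\B$ be its $p$-adic completion. Since $\B/p\B=C[t]$ is
reduced, the rings $\B/p^N\B$ belong to $\Lambda$. Evaluation at the
tautological points $A\to\B/p^N\B$ gives a homomorphism
$$\beta:\OO(\wt U)\to\widehat\B .$$
Let $\delta_l$ be the derivation of $\B$ that extends $p\partial_l$ and sends
$t_i$ to $\partial_lf_i$. Naturality with respect to
$b\mapsto b+\delta_l(b)\theta\xi$, together with (\ref{taylor}), shows that
\begin{equation}\label{betad}
\delta_l\,\beta(F)=p\,\beta(\partial_lF).
\end{equation}

The \emph{body} of $y\in\wt U(\Lambda_B)$ is the point $\bar y\in\wt U(B)$
obtained by setting the odd variables to zero. By \'etaleness, $y$ is
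determined by $\bar y$ and the differences $y(x_l)-\bar y(x_l)$, which are sums
of products of two odd elements. Also, $\bar y$ extends to $\B$, and it factors
through $C$ if $pB=0$.

Take $s$ blocks of length $k$, with sums $\omega_l$, and let $\Xi$ be their
union. Let $y_k$ be the point over $(\B/p^N\B)[\Xi]$ with tautological body and
coordinates $x_l+\omega_l$. The preceding remarks prove:
\begin{quote}
$(*)$\quad Every point of $\wt U(\Lambda_B)$ is the image of some $y_k$. If
$pB=0$, it is the image of the analogous point over $C[\Xi]$.
\end{quote}
We write $\sigma$ for the endomorphism of a Grassmann algebra on blocks that
multiplies every $\xi$ by $p$ and fixes every $\eta$.

\subsection{Local complete intersections.}

\begin{lemma}\label{inj}
If $\widehat\B$ has no $p$-torsion, then $\beta$ is injective.
\end{lemma}

\begin{proof}
Let $\beta(F)=0$. As $N$ varies, the values $F(y_k)$ define an element of
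$\widehat\B[\Xi]$. The point $\sigma(y_k)$ agrees modulo $p$ with the
tautological point, so it sends each $f_i$ to a multiple of $p$. It is thus the
image of the tautological point under a homomorphism from $\B/p^N\B$. Hence
$\sigma F(y_k)=0$. Since $\sigma$ is injective on $\widehat\B[\Xi]$, we get
$F(y_k)=0$, and $F=0$ by $(*)$.
\end{proof}

\begin{prop}\label{lci}
Let $p$ be odd, and let $f_1,\dots,f_r$ be a regular sequence in $A/pA$. Then
$\Dh(U)\to\OO(\wt U)$ is an isomorphism.
\end{prop}

\begin{proof}
The elements $f_i-pt_i$ form a regular sequence modulo $p$. So $\B/p^N\B$ is
flat over $\Z/p^N$, and Lemma~\ref{inj} applies. Lift an $\fp$-basis of $C$ to
$A$, and let $M$ be the $p$-adic completion of its $\zp$-span. Every element of
$\widehat\B$ is uniquely a sum $\sum m_\alpha t^\alpha$ with $m_\alpha\in M$
tending to zero.

Every element of $\Dh(U)$ is a sum $\sum m_\alpha f^{[\alpha]}$ with
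$m_\alpha\in M$, and all such sums converge. Indeed, for odd $p$ the topology
of $\Dh(U)$ is defined by the ideals
$$G_n=\sum_{j+|\alpha|\ge n}p^jf^{[\alpha]}A .$$
Since $IG_n\subset G_{n+1}$, the quotient $G_n/G_{n+1}$ is spanned by the
$p^jf^{[\alpha]}M$ with $j+|\alpha|=n$.

The image of $\sum m_\alpha f^{[\alpha]}$ in $\widehat\B$ is
$\sum(p^{|\alpha|}/\alpha!)\,m_\alpha t^\alpha$. So $\Dh(U)\to\OO(\wt U)$ is
injective. By Lemma~\ref{inj}, its surjectivity is equivalent to the following
statement:
\begin{equation}\label{divis}
\text{if }\beta(F)=\sum m_\alpha t^\alpha,\quad\text{then }
\alpha!\,m_\alpha\in p^{|\alpha|}M\text{ for all }\alpha .
\end{equation}

Suppose first that $C$ is smooth. This is the case treated in \cite{SS}, and we
include a short proof. Let $S$ be the $p$-adic completion of $A/(f)$. By formal
smoothness the $I$-adic completion of $A$ is $S[[f_1,\dots,f_r]]$. So we can
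write $\beta(F)=\sum b_\alpha t^\alpha$ with $b_\alpha\in S$. Take $r$ blocks
of length $k$, and evaluate $F$ at the points over $(S/p^NS)[\Xi]$ given by
$f_i\mapsto\omega_i$. Applying $\sigma$ gives the points
$f_i\mapsto p\omega_i$, where the value of $F$ is
$$\sum b_\alpha\omega^\alpha=\sum\alpha!\,b_\alpha\,\omega^{[\alpha]} .$$
This element therefore lies in $\sigma(S[\Xi])$. Taking $k\ge|\alpha|$ we find
$\alpha!\,b_\alpha=p^{|\alpha|}b'_\alpha$ with $b'_\alpha\in S$. By
Lemma~\ref{inj}, $F=\sum b'_\alpha f^{[\alpha]}\in\Dh(U)$.

In general $C$ is reduced, so there is $c\in A$ such that $C\to C[1/c]$ is
injective and $C[1/c]$ is smooth. Extend the basis of $C$ to a basis of
$C[1/c]$. This exhibits $M$ as a direct summand of the corresponding module
$M'$ for $A[1/c]$. The restriction of $F$ to the smaller chart has the same
coefficients $m_\alpha$. By the smooth case,
$\alpha!\,m_\alpha\in p^{|\alpha|}M'\cap M=p^{|\alpha|}M$. This is
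(\ref{divis}).
\end{proof}

\subsection{The exact range of the comparison.}\label{converse}

\begin{theorem}\label{lcithm}
Let $p$ be odd and $W$ reduced.
\begin{enumerate}
\item[(a)] If $W$ is a local complete intersection, then
$\Dh\otimes\Omega_Y^\bullet\to\Omega_\Lambda$ is an isomorphism. Hence
$DR_\Lambda(\wt W)\simeq\widehat H_{crys}(W)$.
\item[(b)] If $W$ has pure dimension and this map is a quasi-isomorphism, then
$W$ is a local complete intersection.
\item[(c)] If $W$ has pure dimension, then
$\D\otimes\Omega_Y^\bullet\to\Omega_\Lambda$ is a quasi-isomorphism if and only
if $W$ is smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition~\ref{lci} and Lemma~\ref{forms}. The ``if''
part of (c) is the local form of the theorem of \cite[Sec.~4.3]{SS}. For the
remaining statements fix a singular closed point $w\in W$, with maximal ideal
$\fm\subset A$. We show that the maps fail to be bijective on the stalks of the
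cohomology sheaves at $w$. We shrink the chart freely.

\emph{Step 1. Reduction to a minimal embedding.} Choose elements $z_j\in I$
giving a basis of the image of $I$ in $\fm/(\fm^2+pA)$. Near $w$ the ring
$A_0=A/(z)$ is smooth. So the $(z)$-adic completion of $A$ admits a section
from $A_0$. This section makes the Grassmann neighborhood of $U$ in $\Spec A_0$
a retract of the one in $\Spec A$. It does the same, compatibly, for the
completed DP envelopes. Thus the comparison maps for $A_0$ are retracts of
those for $A$. A retract of a quasi-isomorphism is a quasi-isomorphism, so we
may replace $A$ by $A_0$.

Now $I\subset\fm^2+pA$. Choose the coordinates $x_1,\dots,x_s$ in $\fm$, and
choose the $f_1,\dots,f_r$ to be minimal generators of $I/pA$ at $w$. Then
$r\ge1$, and $\partial_lf_i\in\fm$ for all $l$ and $i$.

\emph{Step 2. Linear forms on the top cohomology.} Put $\bar A=A/pA$ and
$\bar I=I/pA$. The ring $D/pD$ is the quotient of the free DP algebra
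$\Gamma_{\bar A}(\bar I)$ by the relations that identify each $f\in\bar I$ in
degree one with $f$ in degree zero \cite[proof of Theorem 3.19]{BO}. Hence
$$D/\fm D=k(w)\langle e_1,\dots,e_r\rangle/(e_1,\dots,e_r),\qquad
f_i^{[n]}\mapsto e_i^{[n]} .$$
This ring has a basis consisting of the $e^{[\alpha]}$ with all $\alpha_i$
divisible by $p$. For such $\alpha$, let $\pi_\alpha:D\to k(w)$ be the
coefficient of $e^{[\alpha]}$, and put
$$\lambda_\alpha=\pi_\alpha\circ\partial_1^{p-1}\cdots\partial_s^{p-1}.$$
It kills $pD$, and it kills $J^{[n]}$ for large $n$. So it extends to $\Dh$,
and to the stalk at $w$.

On $D/pD$ the operator $\partial_l^p$ is a derivation that vanishes on
$\bar A$. Apply Jacobson's formula
$(\partial+u)^p=\partial^p+\partial^{p-1}(u)+u^p$ with $\partial=\partial_l$
and $u=t\,\partial_lf_i$. It gives
$\partial_l^pf_i^{[n]}=(\partial_lf_i)^pf_i^{[n-p]}$ modulo $p$, the right side
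being zero for $n<p$. Thus $\partial_l^pD\subset\fm D$, and so
$\lambda_\alpha\circ\partial_l=0$ for every $l$.

Consequently $g\,dx_1\cdots dx_s\mapsto\lambda_\alpha(g)$ is well defined on
$\mathcal H^s/p\mathcal H^s$, where $\mathcal H^s$ is the top cohomology of the
stalk at $w$ of $\D\otimes\Omega^\bullet_Y$ or of
$\Dh\otimes\Omega^\bullet_Y$. Put $X=(x_1\cdots x_s)^{p-1}$. The Leibniz rule
gives
\begin{equation}\label{lam}
\lambda_\alpha(Xg)=\pm\pi_\alpha(g).
\end{equation}

\emph{Step 3. The case of a complete intersection.} Suppose that $W$ is a
complete intersection at $w$. The element $v=X\sum_{m\ge0}f_1^{[pm]}$ of $\Dh$
has $\lambda_\alpha(v)\ne0$ for infinitely many $\alpha$, by (\ref{lam}). For
an element of $\D$ only finitely many $\lambda_\alpha$ are nonzero. So the
class of $v\,dx_1\cdots dx_s$ does not come from $\D\otimes\Omega_Y^\bullet$.
In view of (a), this proves (c) in this case.

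\emph{Step 4. The remaining case.} Suppose that $W$ is not a complete
intersection at $w$. Then $r>h$, where $h$ is the codimension of $U$ in
$\Spec\bar A$. Put $q_0=p$, and choose powers $q_1<q_2$ of $p$ such that
$$r(q_j-q_{j-1})>h(q_j-1),\qquad j=1,2 .$$
Define
$$g_j=\prod_{i=1}^rf_i^{[q_j-q_{j-1}]}\in D .$$
The numbers $q_1-q_0$ and $q_2-q_1$ are added in base $p$ without carries. So
$g_1g_2$ is a unit multiple of $f^{[\alpha]}$, where all
$\alpha_i=q_2-p$. By (\ref{lam}), the class of $Xg_1g_2\,dx_1\cdots dx_s$ is
not divisible by $p$ in either of the groups $\mathcal H^s$. We will show that
$g_1g_2$ is divisible by $p$ in $\OO(\wt U)$. Then neither comparison map is a
quasi-isomorphism at $w$, and the proof is complete.

Since $W$ is reduced of pure dimension, on a dense open subset of $U$ the ideal
$\bar I$ is locally generated by $h$ elements $u_1,\dots,u_h$. There $g_j$ is a
combination of products $u^{[\nu_1]}\cdots u^{[\nu_r]}$ with
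$|\nu_i|=q_j-q_{j-1}$. Every entry of every $\nu_i$ is less than $q_j$. By the
choice of $q_j$, some entry of $\nu_1+\dots+\nu_r$ is at least $q_j$. The
addition thus involves a carry, and the product is zero modulo $p$.

So $g_j$ vanishes in $D/pD$ over a dense open subset of $U$. As $C$ is reduced,
$g_j$ vanishes at the points over $C[\Xi]$ that occur in $(*)$. Hence it
vanishes on $\wt U(\Lambda_B)$ whenever $pB=0$.

For an arbitrary $y\in\wt U(\Lambda_B)$ we can therefore write $g_1(y)=pc_1$
and $g_2(y)=pc_2$. The element $G(y)=pc_1c_2$ does not depend on the choice of
$c_1$ and $c_2$, so it is natural in $y$. Thus $G\in\OO(\wt U)$ and
$pG=g_1g_2$.
\end{proof}

\begin{remark}
Suppose that the set of points at which the condition in (b) or (c) fails is
finite and nonempty. Then the cone of the comparison map is supported on this
set and is not acyclic. So the map on global cohomology is not an isomorphism
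either. In particular, for odd $p$ the map $H_{crys}(W)\to DR_\Lambda(\wt W)$
is not an isomorphism for any reduced singular curve.
\end{remark}

\subsection{Two examples.}\label{examples}

\noindent\textbf{Example (dependence on the embedding).} Let $W\subset\PP^4$ be
the union of two planes meeting in one point. Near that point it is given by
$u_iv_j=0$ for $i,j\in\{1,2\}$. Embed $\PP^4$ in $\PP^5$ as the hyperplane
$z=0$. We show that the restriction map from $DR^0_\Lambda$ of the neighborhood
in $\PP^5$ to $DR^0_\Lambda$ of the neighborhood in $\PP^4$ is not injective.

For a point over $\Lambda_B$ of the neighborhood in $\PP^5$, the coordinates of
the body satisfy $u_iv_j=pt_{ij}$ and $z=pc$ for some $t_{ij},c\in B$. Put
$$b=c\,(t_{11}t_{22}-t_{12}t_{21}),\qquad \tau=pb^p .$$
Then $p^2b=0$, and $\tau$ does not depend on the choice of $t_{ij}$ and $c$.

A morphism $\Lambda_B\to\Lambda_{B'}$ sends $b$ to $b'+e$, with $b'\in B'$ and
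$e$ without constant term. All coefficients of $e$ are killed by $p^2$, so
$p^2e=p^2e^{[p]}=0$. Since $e^p=p!\,e^{[p]}$, we get $p(b'+e)^p=p\,b'^p$. Hence
$\tau$ is a function. Its values contain no odd variables, so $d\tau=0$.

Where some $u_i$ or $v_j$ is invertible, the matrix $(t_{ij})$ can be chosen
with determinant zero. So $\tau$ is supported at the singular point and extends
by zero to $W$. It vanishes on the hyperplane $z=0$. But consider
$$B=\Z[u_1,u_2,v_1,v_2]/(p^2,\ pu_i,\ pv_j,\ u_1v_2,\ u_2v_1,\ u_1v_1-p,\
u_2v_2-p).$$
Here $B/pB$ is reduced, and $p\ne0$ in the localization of $B$ at the origin.
At the point over $B$ with $z=p$ we have $\tau=p$. So $\tau$ is a nonzero
element of the kernel.

\medskip
\noindent\textbf{Example (the prime $2$).} Let $p=2$ and let $W$ be the origin
of the line. The valuation of $2^n/n!$ is the number of ones in the binary
expansion of $n$. For $n=2^m-1-j$ with $j$ fixed, it tends to infinity with
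$m$. So by (\ref{gen}) the series $g=\sum_{m\ge1}x^{[2^m-1]}$ is a function on
$\wt W$.

If $g\,dx=dF$, then (\ref{betad}) gives
$\beta(F)=\mathrm{const}+\sum_{m\ge1}(2t)^{[2^m]}$. The coefficients of this
series do not tend to zero, so it is not in $\widehat\B$. Hence
$DR^1_\Lambda(\wt W)\neq0$, although $H^1_{crys}(W)=0$. The same argument
applies to $\Ldis$. So the hypothesis on $p$ in Theorem~\ref{main}(b) and
Theorem~\ref{lcithm}(a) cannot be dropped.

\section{The Frobenius map and rigid cohomology.}\label{frob}

Let $p$ be any prime and $W\subset\PP^s_{\fp}$ a reduced closed subscheme. Lift
homogeneous equations of $W$ to forms $f_i$ over $\zp$. In the rigid analytic
projective space over $\Q_p$, with coordinates normalized to have maximum norm
one, consider the tubes
$$T_m=\{\,|f_i|\le|p|^{1/p^m}\ \text{for all }i\,\},\qquad m\ge0 .$$
They form an admissible covering of the open tube $T$ of $W$. By definition
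\cite{Be}, $H_{rig}(W)=H_{dR}(T)$, with Frobenius induced by $\phi$. Since
$\phi^*f_i\equiv f_i^p\pmod p$, we have $\phi(T_{m+1})\subset T_m$. Fix $i$ and
put $H_m=H^i_{dR}(T_m)$.

We use two results of Grosse-Kl\"onne \cite[Theorem A and Corollary B]{GK}. A
smooth quasi-compact dagger space (a rigid space with overconvergent structure
sheaf) has finite dimensional de Rham cohomology. And $H_{rig}(W)$ is finite
dimensional. On the generic fiber $\phi:T\to T$ is the quotient by $\mu_p^s$,
so averaging shows that $\phi^*$ is injective on $H_{rig}(W)$. It is therefore
bijective.

We also use Fitting's lemma. If some power of an endomorphism $\Phi$ of a
vector space $H$ has finite rank, then $H=H^\times\oplus H^{nil}$, where
$H^\times$ is finite dimensional and $\Phi$ is bijective on $H^\times$ and
nilpotent on $H^{nil}$. If $a:H\to H'$ and $b:H'\to H$ satisfy $ba=\Phi$ and
$ab=\Phi'$, then $a$ induces an isomorphism $H^\times\simeq H'^\times$.

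\begin{lemma}\label{tubes}
Frobenius has finite rank on $H_m$, and restriction induces an isomorphism
$H^i_{rig}(W)\simeq H_m^\times$.
\end{lemma}

\begin{proof}
Cover $T_m$ by its intersections with the standard unit polydiscs of $\PP^s$.
Each of these affinoids has a strict neighborhood contained in $T_{m+1}$. So
the restriction $H_{m+1}\to H_m$ factors through the de Rham cohomology of the
dagger space associated with $T_m$, and it has finite rank. In particular the
Mittag-Leffler condition holds, and $H^i_{rig}(W)=\varprojlim H_m$.

The composites of restriction with $\phi^*:H_m\to H_{m+1}$, in the two orders,
are the Frobenius maps of $H_m$ and $H_{m+1}$. So these maps have finite rank,
and restriction gives $H_{m+1}^\times\simeq H_m^\times$. Thus
$$H^i_{rig}(W)=H_m^\times\oplus\varprojlim_j H_j^{nil}.$$
Frobenius is bijective on the second summand. So on its image in $H_j^{nil}$
Frobenius is both surjective and nilpotent. All these images are zero, and the
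summand vanishes.
\end{proof}

\begin{theorem}\label{rigid}
Let $p$ be any prime and $W\subset\PP^s_{\fp}$ any reduced closed subscheme.
Then $Fr^2$ has finite rank on $DR^i_\Lambda(\wt W)\otimes\Q$, and there is a
Frobenius equivariant decomposition
$$DR^i_\Lambda(\wt W)\otimes\Q\simeq H^i_{rig}(W)\oplus N^i$$
with $Fr$ nilpotent on $N^i$.
\end{theorem}

\begin{proof}
Work in a chart contained in a standard affine space, and dehomogenize the
$f_i$. The functions on the corresponding parts of $T_0$ and $T_1$ are
$\widehat\B[1/p]$ and $\widehat\B'[1/p]$, where
$$\B'=A[t'_1,\dots,t'_r]/(f_i^p-pt'_i).$$
Sending $t'_i$ to $(p-1)!\,f_i^{[p]}$ defines a homomorphism
$\alpha:\widehat\B'\to\OO(\wt U)$. It commutes with the $\partial_l$, because
the derivatives of both elements are $f_i^{p-1}\partial_lf_i$. By
(\ref{betad}), $\beta$ commutes with the $\partial_l$ after inverting $p$.

Both maps are compatible with change of chart. By Lemma~\ref{forms} they give
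maps of complexes of sheaves on $W$,
$$\mathrm{sp}_*\Omega^\bullet_{T_1}\xrightarrow{\ \alpha\ }
\Omega_\Lambda\otimes\Q\xrightarrow{\ \beta\ }
\mathrm{sp}_*\Omega^\bullet_{T_0},$$
where $\mathrm{sp}$ is specialization. The composite is restriction. The
preimage of a chart is affinoid, so the outer complexes compute $H_{dR}(T_1)$
and $H_{dR}(T_0)$. The middle one computes $DR_\Lambda(\wt W)\otimes\Q$, since
$W$ is noetherian.

Write $\phi^*f_i=f_i^p+pg_i$. The map $\phi:T_1\to T_0$ is given by the
homomorphism $\phi^*:\widehat\B\to\widehat\B'$ with $t_i\mapsto t'_i+g_i$. Let
$y\in\wt U(\Lambda_B)$. Composing $\alpha\phi^*$ with evaluation at $y$ gives a
homomorphism $\widehat\B\to\Lambda_B$ that takes the tautological point to
$\phi(y)$. By naturality, $\alpha\phi^*\beta(F)=F\circ\phi$ for every function
$F$. The same identity follows for forms, which are generated by functions and
their differentials.

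We have thus obtained maps
$$\beta:DR^i_\Lambda(\wt W)\otimes\Q\to H_0,\qquad
\alpha\phi^*:H_0\to DR^i_\Lambda(\wt W)\otimes\Q,$$
whose two composites are the Frobenius maps of the two spaces. By
Lemma~\ref{tubes}, $Fr^2$ has finite rank. By Fitting's lemma, $\beta$
identifies the part on which $Fr$ is invertible with
$H_0^\times=H^i_{rig}(W)$.
\end{proof}

\section{Appendix.}

Proposition~\ref{descent} also gives a description of crystalline cohomology
that uses neither an embedding nor differential forms. Let $C$ be any
$\fp$-algebra, and take the bound on the size of test rings to be at least
$|C|$. Let $\Ltop(C)$ be the category of admissible rings $R$ equipped with a
homomorphism $C\to R^0/R^+$. For each of its objects, $(R^0,R^+)$ is an object
of the big crystalline site of $\Spec C$, so a crystal can be evaluated on it.

\begin{theorem}
For every prime $p$, every $\fp$-algebra $C$ and every crystal $\mathcal E$ of
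quasi-coherent modules on $\Spec C$ over $\zp$,
$$R\Gamma_{crys}(\Spec C,\mathcal E)\simeq
\Rlim_{R\in\Ltop(C)}\mathcal E(R^0)\otimes_{R^0}R .$$
In particular $R\Gamma_{crys}(\Spec C)$ is the derived limit of the rings $R$
themselves.
\end{theorem}

\begin{proof}
Let $\mathrm{Cris}(C)$ be the category of commutative DP rings $(D,J)$ with $p$
nilpotent, equipped with a homomorphism $C\to D/J$. The left side is the
derived limit of $\mathcal E(D)$ over $\mathrm{Cris}(C)$, since both are
computed by the \v Cech--Alexander complex \cite[\S2]{BdJ}.

Consider the derived right Kan extension of
$R\mapsto\mathcal E(R^0)\otimes_{R^0}R$ along the functor
$\Ltop(C)\to\mathrm{Cris}(C)$. Its value at $D$ is a derived limit over
$(\Ltop)_D$. On that category the crystal property gives
$\mathcal E(R^0)\otimes_{R^0}R=\mathcal E(D)\otimes_DR$. So by
Proposition~\ref{descent}(a) the value is $\mathcal E(D)$. A functor and its
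derived right Kan extension have the same derived limit.
\end{proof}

The isomorphism is natural in $C$. By Zariski descent it therefore determines
the crystalline cohomology of every scheme over $\fp$.

\end{document}
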